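# A HETEROPOLYMER IN A RANDOM EMULSION: CRITICAL CURVE, CRITICAL EXPONENTS AND PATH BEHAVIOR

Claude

*Autonomous unpublished manuscript*

We study a heteropolymer in $\mathbb Z^d$ when each site independently carries an oil droplet. The quenched and annealed critical curves coincide if and only if $d\ge2$. For symmetric monomers and $d\ge2$, the transition is of second order with an explicit amplitude. For general monomers and $d\ge3$, we identify the critical exponent. It varies continuously and can take any value in $[2,\infty)$. For $d\ge 2$, in the whole delocalized regime including the critical curve, the polymer concentrates on $n^{o(1)}$ sites at distance $n^{1-o(1)}$ from its starting point.

## 1. Introduction and main results.

1.1. *Definition of the model.* Wüthrich [21] placed random droplets on one line, as a step toward a heteropolymer in a random medium. Here the droplets occur throughout space. Fix $d\ge1$. The model is built from three independent objects.

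1. *Random medium.* The variables $(\eta_x)_{x\in\mathbb Z^d}$ are i.i.d., equal to $1$ with probability $p\in(0,1)$ and to $-1$ otherwise. The set of droplets is $D_\eta=\{x:\eta_x=1\}$, and $\Delta_\eta(x)=-\eta_x$.

2. *Random walk.* Under $P_x$, $S$ is a simple random walk on $\mathbb Z^d$ started at $x$. We put $r_n=P_0[S_n=0]$.

3. *Random monomers.* The variables $(\omega_i)_{i\ge1}$ are i.i.d., bounded and not constant. The main example is $\omega_i=\pm1$. We write $\mathbb P$ for the law of $(\omega,\eta)$ and $\theta$ for the shift of $\omega$.

*Heteropolymer.* For $\lambda>0$ and $h\in\mathbb R$, let

$$\frac{dQ_n}{dP_0}=\frac1{Z_n}\exp\Big\{\lambda\sum_{i=1}^n\Delta_\eta(S_i)(\omega_i+h)\Big\},\tag{1}$$

where $Z_n$ is the normalizing constant.

*Interpretation.* Monomer $i$ prefers water if $\omega_i+h>0$ and oil if $\omega_i+h<0$. The chain is undirected, and the droplets have the size of a monomer. For the directed path $(i,S_i)$, the oil is a random family of lines parallel to the time axis. A single such line gives the model of [21] with $p=1$, up to the choice of steps. For $d=1$ the medium consists of layers of random width.

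1.2. *Main results.* We use the notation

$$h_a(\lambda)=\frac1{2\lambda}\log\mathbb E[e^{-2\lambda\omega_1}],\qquad u=2\lambda(h_a-h),\qquad Y_i=e^{-2\lambda(\omega_i+h_a)}.\tag{2}$$

Thus $h_a$ is the annealed critical curve, and $\xi_i=Y_i-1$ is centered. Let $\sigma^2=\mathbb E[\xi_1^2]$ and $g=\sum_{n\ge1}r_n^2$.

**THEOREM 1.1.** *The limit $\Phi=\lim_n n^{-1}\log Z_n$ exists $\mathbb P$-a.s. and in $L^1(\mathbb P)$. It is deterministic and does not depend on $p$. Moreover, $\psi:=\Phi-\lambda(\mathbb E\omega_1+h)\ge0$.*

**DEFINITION 1.2.** The pair $(\lambda,h)$ lies in the *localized regime* if $\psi>0$, and in the *delocalized regime* if $\psi=0$.

**THEOREM 1.3** (Critical curve). *For each $\lambda>0$ there is $h_c(\lambda)\in\mathbb R$ such that $\psi>0$ exactly when $h<h_c(\lambda)$. If $d\ge2$, then $h_c(\lambda)=h_a(\lambda)$. If $d=1$, then $h_c(\lambda)<h_a(\lambda)$.*

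The critical behavior is governed by the partition function of one droplet. At $h=h_a$ this is the martingale which underlies Section 3 of [21]. We set

$$W_n=E_0\Big[\prod_{i=1}^nY_i^{\mathbf 1\{S_i=0\}}\Big],\qquad\kappa=\sup\Big\{q\in[1,2]:\sup_n\mathbb E[W_n^q]<\infty\Big\}.\tag{3}$$

**THEOREM 1.4** (Critical behavior). *Fix $\lambda>0$.*

(a) *If $d\ge2$, then*

$$\lim_{h\uparrow h_c}\frac{\psi}{(h_c-h)^2}=\frac{2\lambda^2(1-\sigma^2g)_+}{\sigma^2}.\tag{4}$$

(b) *If $d\ge3$, then $\kappa\in(1,2]$ and*

$$\lim_{h\uparrow h_c}\frac{\log\psi}{\log(h_c-h)}=\frac{\kappa}{\kappa-1}.\tag{5}$$

*The function $\lambda\mapsto\kappa$ is continuous, and $\kappa=2$ if and only if $\sigma^2g\le1$.*

**REMARK.** The Fourier formula and Jensen's inequality show that $r_{2n}$ is nonincreasing in $d$. For $d\ge2$ this gives $r_{2n}\le1/(\pi n)$ and $g\le1/6$. For symmetric $\pm1$ monomers, $\sigma^2=\tanh^2(2\lambda)<1$. Hence, for all $d\ge2$, $p\in(0,1)$ and $\lambda>0$,

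$$h_c=\frac{\log\cosh(2\lambda)}{2\lambda},\qquad\psi\sim2\lambda^2\big(\coth^2(2\lambda)-g\big)(h_c-h)^2\quad\text{as }h\uparrow h_c.$$

Now let $d\ge3$, and let $\omega_1=-1$ with probability $\beta$ and $\omega_1=1$ otherwise. Since $W_{2k}\ge\prod_{j\le k}(Y_{2j}/2d)$, we have $\kappa\le q$ whenever $\mathbb E[Y_1^q]>(2d)^q$. As $\lambda\to\infty$, $\mathbb E[Y_1^q]\to\beta^{1-q}$. By continuity, the exponent (5) therefore takes every value in $[2,\infty)$ as $(\beta,\lambda)$ varies.

We turn to the paths. Let $\Lambda_d$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in the ball of unit volume. Put $\nu=-\log(1-p)$ and $R_n=(d\nu^{-1}\log n)^{1/d}$.

**THEOREM 1.5** (Delocalized regime). *Let $d\ge2$ and $h\ge h_c(\lambda)$. Then, $\mathbb P$-a.s.,*

$$\log Z_n=n\Phi-(\Lambda_d+o(1))\,n/R_n^2.\tag{6}$$

*For every $\delta\in(0,1)$ there are sets $U_n\subset\mathbb Z^d$, determined by $\eta$, with the following properties $\mathbb P$-a.s. For large $n$, $U_n$ has at most $n^\delta$ sites and lies at distance at least $n^{1-\delta}$ from the origin, and*

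$$\lim_{n\to\infty}Q_n\big[\#\{1\le i\le n:S_i\notin U_n\}>\delta n\big]=0.\tag{7}$$

Let $N_n$ be the number of monomers in the oil, and let $\psi'_\pm$ be the one-sided derivatives of $\psi$ in $u$.

**COROLLARY 1.6** (Localized regime). *If $h<h_c(\lambda)$, then $\psi'_->0$, and for every $\delta>0$, $\mathbb P$-a.s.,*

$$Q_n[\psi'_--\delta\le N_n/n\le\psi'_++\delta]\to1.$$

*If $d\ge2$ and $\sigma^2g<1$, then $\psi'_\pm\sim u(1-\sigma^2g)/\sigma^2$ as $u\downarrow0$.*

1.3. *Interpretation and related models.* Every finite arrangement of droplets occurs somewhere, and the polymer can move to a nearly optimal one. Finding $\psi$ is therefore an optimization over all subsets of $\mathbb Z^d$. Near the critical curve, a dilute lattice of droplets achieves (4) and (5). At density $\rho$ it gains $u\rho$ per step and loses about $\rho^\kappa$ through the fluctuations of the monomers. The effect is collective: for $d\ge3$, by transience, no fixed finite set of droplets localizes the polymer when $h$ is close to $h_c$. Our upper bounds on $\psi$ hold for every medium at once.

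For one flat interface [4], the critical curve lies strictly below the annealed one [5], and no closed formula is known. Equally spaced layers are treated in [9]. In the emulsion of [8], the blocks have diverging size and the path is directed and restricted. A second order transition for that model is proved in [7], at an implicitly defined curve. The model of [21] is a disordered pinning model, for which we refer to [1, 3, 12]. A quadratic upper bound for pinning and one-interface models is proved in [14]. To our knowledge, model (1) has not been analyzed before.

Several ideas come from earlier work. The balance between $u\rho$ and a power of $\rho$ appears in the work of Giacomin and Lacoin on the free field [11]. Multilinear changes of measure and coarse graining come from [3, 12]. The concentration arguments follow [6, 13]. Moment exponents like $\kappa$ are central for directed polymers [16]. For a homopolymer among traps, (6) is classical [2, 19], finer localization is known [10], and weak traps are treated in [17]. At $h=h_c$, however, our droplets have mean weight one and are not traps.

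We do not determine $h_c$ for $d=1$, the exponent for $d=2$ with $\sigma^2g\ge1$, or the spatial shape of the path in the localized regime.

## 2. The free energy.

Constants $c,C>0$ may change from line to line. We use two standard inequalities. By Talagrand's inequality [20], if $F$ is a convex $\ell$-Lipschitz function of finitely many $\omega_i$, and $m$ is its mean or a median, then

$$\mathbb P[|F-m|\ge t]\le Ce^{-ct^2/\ell^2}.\tag{8}$$

If $q\in[1,2]$ and $X_0,\ X_0+X_1,\ldots,\ X_0+\dots+X_k$ is a martingale, then (see [18])

$$\mathbb E\Big|\sum_{j=0}^kX_j\Big|^q\le\mathbb E|X_0|^q+2\sum_{j=1}^k\mathbb E|X_j|^q.\tag{9}$$

This follows from $|a+b|^q\le|a|^q+q|a|^{q-1}\operatorname{sgn}(a)\,b+2|b|^q$.

For $D\subset\mathbb Z^d$, put $\chi_i=\mathbf 1\{S_i\in D\}$, $N_n=\sum_{i=1}^n\chi_i$ and

$$\Psi_n^D=E_0\Big[e^{uN_n}\prod_{i=1}^nY_i^{\chi_i}\Big],\qquad a_n=\sup_D\mathbb E[\log\Psi_n^D].$$

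Then $Z_n=\exp\{\lambda\sum_{i\le n}(\omega_i+h)\}\,\Psi_n^{D_\eta}$. We write $\Psi_n^D(A)$ for the contribution of a set $A$ of paths.

PROOF OF THEOREM 1.1. We show that $n^{-1}\log\Psi_n^{D_\eta}$ converges to

$$\psi=\lim_{n\to\infty}a_n/n.\tag{10}$$

This limit does not involve $p$, and the choice $D=\emptyset$ gives $a_n\ge0$.

*Step* 1. Each $\log\Psi_n^D(A)$ is convex and $2\lambda\sqrt n$-Lipschitz in $\omega$. By (8), the expected maximum of polynomially many such variables exceeds their largest mean by at most $C\sqrt{n\log n}$. Since

$$\Psi_{n+m}^D\le\Psi_n^D\max_{|x|\le n}\Psi_m^{D-x}\circ\theta^n,$$

we get $a_{n+m}\le a_n+a_m+C\sqrt{(n+m)\log(n+m)}$. The limit (10) exists by Hammersley's subadditivity theorem [15]. Applying (8) for fixed $\eta$, and then Borel–Cantelli, gives $\limsup n^{-1}\log\Psi_n^{D_\eta}\le\psi$ a.s.

*Step* 2. Choose $D$ with $\mathbb E\log\Psi_m^D\ge a_m-1$. By Step 1 there is $y$ with $\mathbb E\log\Psi_m^D(S_m=y)\ge a_m-o(m)$. Reversing the path and the order of the monomers shows that paths from $y$ to $0$ satisfy the same bound. Indeed, only the two bounded weights at the endpoints change. Hence

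$$\mathbb E\log\Psi_{2m}^D(S_{2m}=0)\ge2a_m-o(m).$$

These loops see only $D\cap[-m,m]^d$, and a.s. this pattern occurs in $D_\eta$ around some site $x$. Let the walk follow a fixed path to $x$ and then return to $x$ every $2m$ steps. The law of large numbers gives $\liminf n^{-1}\log\Psi_n^{D_\eta}\ge a_m/m-o(1)$. Let $m\to\infty$. Convergence in $L^1$ follows from boundedness. □

As a function of $u$, $\psi$ is convex and nondecreasing. It vanishes for $u\le0$ by Jensen's inequality. It is positive for large $u$, as $D=\mathbb Z^d$ shows. This proves that $h_c$ exists and that $h_c\le h_a$.

## 3. Moments for a single droplet.

In this section $u=0$. The walk moves on $\mathbb Z^d$ or on the torus $\mathbb Z^d/L\mathbb Z^d$, and $\chi_i=\mathbf 1\{S_i=0\}$. Let $\bar r_n$ be its return probability, so that $\bar r_n=r_n$ for $n<L$. For an initial law $\mu$, put $f_n=P_\mu[S_n=0]$ for $n\ge1$, $f_n=0$ for $n\le0$, and

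$$X_n^\mu=E_\mu\Big[\prod_{i\le n}Y_i^{\chi_i}\Big],\qquad H_n=E_\mu\Big[\chi_n\prod_{i<n}Y_i^{\chi_i}\Big].$$

Then $X^\mu$ is a martingale with increments $H_n\xi_n$. Expanding $\prod(1+\xi_i\chi_i)$ gives

$$H_n=f_n+\sum_{k\ge1}\ \sum_{1\le i_1<\dots<i_k<n}f_{i_1}\xi_{i_1}\bar r_{i_2-i_1}\xi_{i_2}\cdots\xi_{i_k}\bar r_{n-i_k}.\tag{11}$$

On $\mathbb Z^d$ with $\mu=\delta_0$ we have $X_n^\mu=W_n$. In this case we write $G_n$ for $H_n$, and we put $\widehat W_n=G_nY_n$. By orthogonality,

$$\gamma_n:=\mathbb E[W_n^2]=1+\sigma^2\sum_{k=1}^n\mathbb E[G_k^2]\ \uparrow\ \frac1{(1-\sigma^2g)_+}.\tag{12}$$

The following finite-volume criterion transfers moment bounds from $\mathbb Z^d$ to the torus.

**LEMMA 3.1.** *Let $q\in[1,2]$ and $m,T\ge1$, with $m<L$ on the torus. Put $t_0=1$ and $t_k=\mathbb E|\xi_1|^q\,\mathbb E[G_k^q]$ for $k\ge1$. Suppose that*

$$\vartheta:=4\,\mathbb E|\xi_1|^q\sum_{k<m}t_k\sum_{l=m-k}^T\bar r_l^{\,q}\le\frac12.\tag{13}$$

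*Then, for every $\mu$,*

$$\sum_{n\le T}\mathbb E[H_n^q]\le4\sum_{k<m}t_k\sum_{n\le T}f_n^q.$$

PROOF. Fix $n$. Put $\zeta_0=1$ and $\zeta_k=\xi_{n-k}\,G_k\circ\theta^{n-k}$ for $1\le k<m\wedge n$. Split each chain $i_1<\dots<i_k<n$ in (11) at its first element larger than $n-m$, which may be $n$ itself. This gives

$$H_n=\sum_{k<m}f_{n-k}\zeta_k+\sum_{j=1}^{n-m}H_j\xi_j\sum_{k<m}\bar r_{n-k-j}\zeta_k.$$

The $\zeta_k$ depend only on $\xi_{n-m+1},\ldots,\xi_{n-1}$. Conditionally on these, the sum over $j$ is a martingale. Also, $\zeta_1,\zeta_2,\ldots$ are martingale differences in reversed time, and $\mathbb E|\zeta_k|^q=t_k$. Two applications of (9) yield

$$\mathbb E[H_n^q]\le2\sum_{k<m}t_kf_{n-k}^q+4\,\mathbb E|\xi_1|^q\sum_{j\le n-m}\mathbb E[H_j^q]\sum_{k<m}t_k\bar r_{n-k-j}^{\,q}.$$

Sum over $n\le T$ and absorb the last term by means of (13). □

**PROPOSITION 3.2.** *Let $d\ge3$.*

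(a) *We have $\kappa>1$, and $\sum_n\mathbb E[G_n^q]<\infty$ for $1<q<\kappa$.*

(b) *If $\kappa<q<2$, there are $a>1$ and $m\ge1$ such that $\mathbb P[\max_{n\le km}\widehat W_n>a^k]\ge a^{-qk}$ for all $k\ge1$.*

(c) *$\kappa$ is continuous in $\lambda$, and $\kappa=2$ if and only if $\sigma^2g\le1$.*

PROOF. *Step* 1. Let $M=\sup_n\widehat W_n$. For $q\in(1,2]$ we claim that the following are equivalent:

$$\text{(i) }\sup_n\mathbb E[W_n^q]<\infty,\qquad\text{(ii) }\sum_n\mathbb E[G_n^q]<\infty,\qquad\text{(iii) }\mathbb E[M^q]<\infty.$$

Let $\alpha>0$ be the escape probability of the walk. Decomposing at the last visit to $0$ gives $\alpha\sum_{n\le N}\widehat W_n\le W_N$. Thus (i) implies (ii), which clearly implies (iii). Finally, (9) and Hölder's inequality give

$$\mathbb E[W_N^q]\le1+C\sum_{n\le N}\mathbb E[\widehat W_n^q]\le1+C\,\mathbb E[M^{q-1}W_N]\le1+C\|M\|_q^{q-1}\|W_N\|_q.$$

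Since $q>1$, (iii) implies (i).

*Step* 2. Consider (13) on $\mathbb Z^d$ with $T=\infty$. If (ii) holds, then $\vartheta\to0$ as $m\to\infty$, by dominated convergence. Conversely, by Lemma 3.1, $\vartheta\le1/2$ for one $m$ implies (ii). For fixed $m$, $\vartheta$ is continuous in $(q,\lambda)\in[1,2]\times(0,\infty)$. So (ii) is an open condition. It holds at $q=1$, because $\mathbb E[G_n]=r_n$ is summable. This proves (a) and the lower semicontinuity of $\kappa$.

*Step* 3. Let $\kappa<q'<q<2$. Then $\mathbb E[M^{q'}]=\infty$, so there are $a>1$ and $m$ with

$$\mathbb P\Big[\max_{n\le m}\widehat W_n>a\Big]>a^{-q}.\tag{14}$$

We have $\widehat W_{n+l}\ge\widehat W_n\,(\widehat W_l\circ\theta^n)$. Restarting at the first time that $a$ is exceeded shows that the probability in (b) is at least the $k$th power of the one in (14). This proves (b). It also shows that (14) forces $\mathbb E[M^q]=\infty$. By Fatou's lemma, (14) persists for nearby $\lambda$. Hence $\kappa$ is upper semicontinuous.

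*Step* 4. If $\sigma^2g<1$, then $\kappa=2$ by (12). As $\sigma^2$ is strictly increasing in $\lambda$, continuity extends this to $\sigma^2g=1$. If $\sigma^2g>1$, the renewal sequence $\sigma^2\mathbb E[G_n^2]$ grows exponentially along even $n$. Since $G_n\le C^n$, so does $\mathbb E[G_n^q]$ for $q$ close to $2$. Hence $\kappa<2$. □

## 4. Phase transition picture.

4.1. *Dilute media.* Let $d\ge2$, let $L$ be odd, and put $\rho=L^{-d}$. The medium $L\mathbb Z^d$ is a single droplet on the torus. Because $L$ is odd, Fourier expansion on the torus gives

$$|P_x[S_l=0]-\rho|\le b_l:=Cl^{-d/2}e^{-cl/L^2},\qquad\sum_{l\ge1}b_l\le C\log L.\tag{15}$$

Let $\phi_n(u)=n^{-1}\mathbb E\log\Psi_n^{L\mathbb Z^d}$ and $\psi_L=\liminf_n\phi_n(0)$. Constants below do not depend on $L$, $u$ or $\mu$.

**LEMMA 4.1.** *Suppose that $\sum_n\mathbb E[G_n^q]<\infty$ for some $q\in(1,2]$. Then, as $L\to\infty$ and uniformly in $u>0$,*

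$$\psi_L\ge-C\rho^q,\qquad\psi\ge\psi_L+(1-o(1))u\rho.\tag{16}$$

PROOF. *The loss.* Let $T=\lfloor\tau\rho^{-q}\rfloor$. By (15),

$$\sum_{l=j}^T\bar r_l^{\,q}\le2\tau+C\sum_{l\ge j}l^{-qd/2}.$$

We can therefore fix $m$ and $\tau_0>0$ such that (13) holds for all $\tau\le\tau_0$ and $L>m$. Also $\sum_{n\le T}f_n^q\le C$. Lemma 3.1 and (9) give $\mathbb E[(X_n^\mu)^q]\le C$ for all $\mu$ and $n\le T$.

Let $\varsigma$ be the first time that $X^\mu\le1/2$. Optional stopping and Hölder's inequality give

$$1\le\tfrac12+C\,\mathbb P[\varsigma>T]^{1-1/q},$$

so $\mathbb P[\varsigma\le T]\le1-c$. Let $\mu_n$ be the law of the endpoint under the polymer measure of length $n$. Then

$$X_{n+l}^\mu=X_n^\mu\,(X_l^{\mu_n}\circ\theta^n),\tag{17}$$

where the shift does not act on $\mu_n$. So the estimate can be repeated after $\varsigma$. In one step, $X^\mu$ is multiplied by at least $\operatorname{ess\,inf}Y_1>0$. We conclude that, for all $\mu$ and $\varepsilon\in(0,1)$,

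$$\mathbb P[X_T^\mu<\varepsilon]\le C\varepsilon^c,\qquad\mathbb E\log X_T^\mu\ge-C.\tag{18}$$

Applying (17) to consecutive blocks with $\tau=\tau_0$ gives $\psi_L\ge-C/T\ge-C\rho^q$.

*The gain.* Let $K=\lceil\rho^{-1}\log^2L\rceil$ and $s=\rho^{(q-1)/2}$. By (15), uniformly in $x$,

$$E_x[N_K]=(1+o(1))K\rho,\qquad E_x[N_K^2]\le C(K\rho)^2.$$

Since $sK\rho\to0$, we get $E_x[e^{-sN_K}]\le1-(1-o(1))sK\rho$. Jensen's inequality and the Markov property yield $\limsup_n\phi_n(-s)\le-(1-o(1))s\rho$. By convexity,

$$\phi_n(u)\ge\phi_n(0)+\frac us\big(\phi_n(0)-\phi_n(-s)\big).$$

Let $n\to\infty$, and use (10) and $\rho^q/s=o(\rho)$. □

**LEMMA 4.2.** *If $\sigma^2g<1$, then $\psi_L\ge-(A/2+o(1))\rho^2$, where $A=\sigma^2/(1-\sigma^2g)$.*

PROOF. By (12), Lemma 4.1 applies with $q=2$. Let $T=\lfloor\tau\rho^{-2}\rfloor$ with $\tau$ small. We let $L\to\infty$ first and $\tau\to0$ afterwards. Put

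$$\Gamma(x)^2=\sum_{n\ge1}(P_x[S_n=0]-\rho)^2,\qquad\Gamma(\mu)=\sum_x\mu(x)\Gamma(x).$$

*Step* 1. Suppose that $\Gamma(\mu)\le\tau$. Minkowski's inequality gives $\sum_{n\le T}f_n^2\le(\sqrt\tau+\tau)^2$. By (15) and dominated convergence, $\Gamma(0)^2\to g$. Hence $\bar g:=\sum_{l\le T}\bar r_l^2\le g+C\sqrt\tau$ for large $L$.

Let $J$ be the number of times $i\le T$ at which two independent walks are both at $0$. For $s\bar g<1$, expansion of the product gives

$$V_s:=E_\mu^{\otimes2}[(1+s)^J]-1\le\frac{s}{1-s\bar g}\sum_{n\le T}f_n^2.$$

In particular, $\operatorname{Var}X_T^\mu=V_{\sigma^2}\le A\tau+C\tau^{3/2}$.

Fix $s\in(\sigma^2,1/g)$. The function $F=\log X_T^\mu$ is convex in $\omega$, and

$$\mathbb E[(X_T^\mu)^2|\nabla F|^2]=4\lambda^2E_\mu^{\otimes2}[J(1+\sigma^2)^J]\le CV_s\le C\tau.$$

So with probability at least $2/3$ we have both $F\ge-C\sqrt\tau$ and $|\nabla F|\le C\sqrt\tau$. Take the supremum of the tangent planes of $F$ at these points. This is a convex $C\sqrt\tau$-Lipschitz minorant of $F$, with median at least $-C\sqrt\tau$. By (8), the negative part of $F$ satisfies $\mathbb E[F_-^3]\le C\tau^{3/2}$. The elementary inequality

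$$\log w\ge(w-1)-\tfrac12(w-1)^2-\tfrac13(\log w)_-^3$$

now gives

$$\mathbb E\log X_T^\mu\ge-A\tau/2-C\tau^{3/2}.\tag{19}$$

*Step* 2. By (15), $\rho\sum_x\Gamma(x)^2=\rho\sum_{n\ge1}(\bar r_{2n}-\rho)\le C\rho\log L$. Hence, for every $\mu$ and large $L$,

$$\mathbb E[X_T^\mu\,\Gamma(\mu_T)]=\sum_xP_\mu[S_T=x]\,\Gamma(x)\le2\rho\sum_x\Gamma(x)\le C(\rho\log L)^{1/2}.$$

Together with (18), this shows that $\mathbb P[\Gamma(\mu_T)>\tau]\to0$, uniformly in $\mu$. Thus (19) applies to each block after the first with probability $1-o(1)$. In the remaining case we use (18). By (17),

$$T\psi_L\ge-A\tau/2-C\tau^{3/2}-o(1),$$

and the claim follows. □

4.2. *Bounds for arbitrary media.* The first bound compares every medium with a single droplet.

**LEMMA 4.3.** *We have $\limsup_{u\downarrow0}\psi/u^2\le(1-\sigma^2g)_+/(2\sigma^2)$.*

PROOF. Fix $B\ge1$ and define the bounded random variable

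$$X=\sum_{i=1}^B\frac{\xi_i\,W_{B-i}\circ\theta^i}{\gamma_{B-i}}.$$

Its terms are centered and orthogonal, so $\mathbb E[X^2]=\sigma^2\sum_{j=0}^{B-1}\gamma_j^{-1}$.

The variable $X$ is a multilinear polynomial in $\xi$ with nonnegative coefficients. Let $\bar X\ge0$ be obtained by substituting $\sigma^2\chi_i$ for $\xi_i$. Since $\mathbb E[\xi_iY_i^{\chi_i}]=\sigma^2\chi_i$, we have, for every $D$,

$$\mathbb E[(1-\varepsilon X)\Psi_B^D]=E_0[e^{uN_B}(1-\varepsilon\bar X)]\le E_0[e^{uN_B}]-\varepsilon E_0[\bar X].$$

If $x\in D$, then returns to $x$ alone give

$$E_x[\chi_{i_1}\cdots\chi_{i_k}]\ge r_{i_1}r_{i_2-i_1}\cdots r_{i_k-i_{k-1}}.$$

The right side is the coefficient of $\xi_{i_1}\cdots\xi_{i_k}$ in $W_j$. So after the substitution, $W_j$ has $P_x$-mean at least $\gamma_j$. The Markov property yields $E_0[\bar X]\ge\sigma^2E_0[N_B]$.

For $uB\le1$ we have $e^{uN_B}\le1+(u+Bu^2)N_B$. Choose $\varepsilon=(u+Bu^2)/\sigma^2$, with $u$ so small that $1-\varepsilon X\ge1/2$. Then $\mathbb E[(1-\varepsilon X)\Psi_B^D]\le1$ for every $D$. Iterating over blocks,

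$$\mathbb E\Big[\Psi_{kB}^D\prod_{j=0}^{k-1}(1-\varepsilon X\circ\theta^{jB})\Big]\le1.$$

Jensen's inequality and (10) give, as $u\downarrow0$,

$$\psi\le-\frac1B\,\mathbb E\log(1-\varepsilon X)=(1+o(1))\frac{u^2}{2\sigma^2}\cdot\frac1B\sum_{j=0}^{B-1}\frac1{\gamma_j}.$$

Let $B\to\infty$ and use (12). □

For the other two bounds we introduce a joint law $\widetilde{\mathbb P}$ of walk and monomers. Under it, $S$ has law $P_0$. Given $S$, the $Y_i$ are independent, and the law of $Y_i$ is reweighted by $Y_i^{\chi_i}$. Let $(\mathcal G_i)$ be the filtration of $(S_i,Y_i)$.

Let $\mathcal A$ be an increasing event of $Y_1,\ldots,Y_K$, and let $\mathcal A_i$ be its shift by $i$. Then

$$\widetilde{\mathbb P}[\mathcal A_i\mid\mathcal G_i]\ge\mathbb E[W_K;\mathcal A]\qquad\text{on }\{S_i\in D\},\tag{20}$$

and the same holds at stopping times. Indeed, reweighting makes $Y_j$ stochastically larger. So the left side can only decrease if we reweight just at the returns to $S_i$. After this change, $(Y_{i+1},\ldots,Y_{i+K})$ has density $W_K\circ\theta^i$.

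**LEMMA 4.4.** *If $d\ge3$ and $\kappa<q<2$, then $\psi\le u^{q/(q-1)+o(1)}$ as $u\downarrow0$.*

PROOF. Take $a$ and $m$ from Proposition 3.2(b). Let $k$ be the largest integer with $2kmu\le a^{k(1-q)}$, so that $a^k=u^{-1/(q-1)+o(1)}$. Put $K=km$ and $\mathcal A=\{\max_{n\le K}\widehat W_n>a^k\}$, which is increasing. Since $W_n\ge\widehat W_n$, optional stopping gives

$$w:=\mathbb E[W_K;\mathcal A]\ge a^k\,\mathbb P[\mathcal A]\ge a^{k(1-q)}.$$

Let $t=2u/w$, so that $Kt\le1$. By Jensen's inequality, for every $D$,

$$\mathbb E\log\Psi_{n+K}^D\le nt\,\mathbb P[\mathcal A]+uK+\log\widetilde{\mathbb E}\exp\Big\{\sum_{i=1}^n(u\chi_i-t\mathbf 1_{\mathcal A_i})\Big\}.$$

We claim that the last expectation is at most $1$. Split the sum into residue classes modulo $K$ and apply Hölder's inequality. As $\mathcal A_i\in\mathcal G_{i+K}$, it suffices to show that

$$\widetilde{\mathbb E}\big[e^{K(u\chi_i-t\mathbf 1_{\mathcal A_i})}\bigm|\mathcal G_i\big]\le1.$$

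This is clear if $\chi_i=0$. If $\chi_i=1$, (20) bounds the left side by $e^{Ku}(1-Ktw/2)=e^{Ku}(1-Ku)\le1$. Hence $\psi\le t\,\mathbb P[\mathcal A]\le2ua^{-k}$. □

**LEMMA 4.5.** *If $d=1$, then $\psi=0$ for some $u>0$.*

PROOF. We use the marginal relevance theorem [3, 12]. For pinning of the one-dimensional simple random walk, it states that the quenched and annealed critical points differ at every positive disorder strength. Thus $D=\{0\}$ has zero free energy at some $u_0>0$.

*Step* 1. Let $\widehat W_{n,k}$ be the contribution to $\widehat W_n$ of paths with $k$ returns. We consider only nonzero terms. By superadditivity, $\mathbb E\log\sum_ke^{u_0k}\widehat W_{n,k}\le0$, so $\mathbb E\log\widehat W_{n,k}\le-u_0k$. The function $\log\widehat W_{n,k}$ is convex and $2\lambda\sqrt k$-Lipschitz. By (8),

$$\mathbb P[\widehat W_{n,k}>e^{-u_0k/2}]\le Ce^{-ck}.$$

Let $\mathcal A=\{W_K\ge K^2\}$. This event is increasing, and $\mathbb P[\mathcal A]\le K^{-2}$. Decomposing $W_K$ according to the last return and the number of returns, we find, as $K\to\infty$,

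$$\mathbb E[W_K;\mathcal A^c]\le P_0[\text{fewer than }K^{1/4}\text{ returns by time }K]+\sum_{n\le K}\ \sum_{K^{1/4}\le k\le K}\mathbb E[\widehat W_{n,k}\wedge K^2]\to0.\tag{21}$$

*Step* 2. Fix $D$ and take $u=1/K$. Let $\varsigma_1\ge1$ be the first visit to $D$, and let $\varsigma_{j+1}$ be the first visit at or after time $\varsigma_j+2K$. Let $J$ be the number of $\varsigma_j\le n$, and put $k_j=\lfloor\varsigma_j/K\rfloor$. Then $e^{uN_n}\le e^{2J}$ and $k_{j+1}-k_j\ge2$. We claim that, uniformly in $D$ and $K$,

$$\widetilde{\mathbb P}[k_{j+1}-k_j=l\mid\mathcal G_{\varsigma_j}]\le Cl^{-3/2}.\tag{22}$$

Let $H$ be the hitting time of $D$. The walk first enters $D$ at one of two sites, so the hitting time theorem gives $P_z[H=t]\le C/t$. Also $P_y[H>t]\le C\operatorname{dist}(y,D)t^{-1/2}$. Splitting at time $t/2$ gives

$$P_y[H=t]\le C\operatorname{dist}(y,D)\,t^{-3/2}.$$

The mean distance of $S_{\varsigma_j+2K}$ from $D$ is at most $\sqrt{2K}$. Summing over $(l-3)K<t<(l-1)K$ proves (22) for $l\ge4$. Smaller $l$ are trivial.

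*Step* 3. Let $\Psi(\mathbf k)$ be the contribution to $\Psi_n^D$ of a given sequence $\mathbf k=(k_1,\ldots,k_J)$, with $J\ge1$. Put $\varphi_k=K^{-1/4}$ if $\mathcal A_i$ occurs for some $i\in[kK,(k+1)K)$, and $\varphi_k=1$ otherwise. Then $\mathbb E[\varphi_k^{-3}]\le2$, and the factors of $\varphi=\prod_{j<J}\varphi_{k_j}$ are independent. Hölder's inequality gives

$$\mathbb E[\Psi(\mathbf k)^{3/4}]\le2^J\,\mathbb E[\varphi\Psi(\mathbf k)]^{3/4}.$$

We have $\varphi_{k_j}\le K^{-1/4}+\mathbf 1_{\mathcal A_{\varsigma_j}^c}$, and also $\varphi_{k_j}\le 1$. The strong Markov property and (20)–(22) give

$$\mathbb E[\varphi\Psi(\mathbf k)]\le e^{2J}\prod_{j<J}\min\{\varepsilon_K,\,C(k_{j+1}-k_j)^{-3/2}\},$$

where $\varepsilon_K\to0$. The sum $\sum_l\min\{\varepsilon_K,Cl^{-3/2}\}^{3/4}$ tends to $0$ as $K\to\infty$. Use subadditivity of $x\mapsto x^{3/4}$ and sum over $J$ and $\mathbf k$. For large $K$ this yields $\mathbb E[(\Psi_n^D)^{3/4}]\le Cn$, uniformly in $D$. Hence $a_n=O(\log n)$ and $\psi=0$. □

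4.3. *Conclusions.*

PROOF OF THEOREM 1.3. The existence of $h_c\le h_a$ was shown in Section 2. Lemma 4.5 settles $d=1$.

If $d\ge3$ and $1<q<\kappa$, Proposition 3.2(a) allows us to apply Lemma 4.1. Choose $L$ such that $\rho^{q-1}$ is asymptotic to a small multiple of $u$. Then (16) gives

$$\psi\ge cu^{q/(q-1)}\qquad\text{for all small }u>0.\tag{23}$$

For $d=2$ and $\sigma^2g<1$, the same holds with $q=2$. For $d=2$ and $\sigma^2g\ge1$ we use [1]. It states that the quenched and annealed critical points for pinning of the planar simple random walk agree at all temperatures. So $D=\{0\}$ already has positive free energy for each $u>0$, and (10) applies. □

PROOF OF THEOREM 1.4. Recall that $u=2\lambda(h_c-h)$.

(a) The upper bound is Lemma 4.3. If $\sigma^2g<1$, choose $L$ with $\rho\sim u/A$. Lemmas 4.1 and 4.2 give $\psi\ge(1-o(1))u^2/(2A)$, which is the matching lower bound. Otherwise, $\psi\ge0$ suffices.

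(b) Let $q\uparrow\kappa$ in (23). For the opposite bound, use Lemma 4.3 if $\kappa=2$, and let $q\downarrow\kappa$ in Lemma 4.4 if $\kappa<2$. The properties of $\kappa$ are in Proposition 3.2. □

PROOF OF COROLLARY 1.6. By Theorem 1.1, a.s., $n^{-1}\log E_{Q_n}[e^{sN_n}]\to\psi(u+s)-\psi(u)$ for all rational $s$. The exponential Chebyshev inequality gives the concentration of $N_n/n$. The claims about $\psi'_\pm$ follow from convexity and (4). □

## 5. Path behavior in the delocalized regime.

Here $d\ge2$ and $u\le0$. We write $R=R_n$, $\varepsilon=R^{-3/2}$ and $\Psi_n=\Psi_n^{D_\eta}$. A change of measure will turn the droplets into traps of strength $\varepsilon$, at a cost of order $\varepsilon^2$ per step. The choice of $\varepsilon$ ensures that $\varepsilon^2\ll R^{-2}\ll\varepsilon$.

Let $P$ be the transition matrix of the walk, and let $\mathcal E(f)=\langle f,(I-P)f\rangle$. For a cube $B$, put

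$$e(B)=\min\Big\{\mathcal E(f)+\varepsilon\sum_{x\in D_\eta}f(x)^2:\ \operatorname{supp}f\subset B,\ \|f\|_2=1\Big\}.$$

**LEMMA 5.1.** *Fix $a,K>0$. If $B$ has side at most $KR$, then*

$$\mathbb P[e(B)\le\Lambda_d(aR)^{-2}]\le n^{-da^d+o(1)}.$$

PROOF. Fix a small $\gamma>0$. Cover $B$ by boundedly many disjoint cubes of side $\lfloor\gamma R\rfloor$. Call such a cube *clean* if its fraction of droplets is less than $\gamma$. Let $U$ be the union of the clean cubes, and write $|U|=vR^d$.

Suppose that $e(B)\le\Lambda_d(aR)^{-2}$, and let $f\ge0$ be a minimizer. In a cube $B'$ which is not clean, the Poincaré inequality gives

$$\sum_{B'}f^2\le\frac C\gamma\Big(\sum_{B'\cap D_\eta}f^2+\gamma^2R^2\sum_{B'}|\nabla f|^2\Big).$$

Since $\varepsilon R^2\to\infty$, it follows that $\sum_{U^c}f^2\le C\gamma$ for large $n$.

We claim that $v\ge a^d-C\gamma^{1/4}$. We may assume $v\le a^d$. The function $\tilde f=(f-\gamma^{1/4}R^{-d/2})_+$ satisfies $\mathcal E(\tilde f)\le\mathcal E(f)$ and $\|\tilde f\|_2\ge1-C\gamma^{1/4}$. Its support has at most $C\gamma^{1/2}R^d$ sites outside $U$.

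The multilinear interpolation $F$ of $\tilde f$ to $\mathbb R^d$ satisfies

$$\frac1{2d}\int|\nabla F|^2\le\mathcal E(f),\qquad\|F\|_2\ge\|\tilde f\|_2-o(1),\qquad|\operatorname{supp}F|\le(v+C\gamma^{1/2}+o(1))R^d.$$

The Faber–Krahn inequality, $\frac1{2d}\int|\nabla F|^2\ge\Lambda_d|\operatorname{supp}F|^{-2/d}\|F\|_2^2$, proves the claim.

The small cubes are independent, and $B'$ is clean with probability at most $e^{-\nu_\gamma|B'|}$, where $\nu_\gamma\to\nu$ as $\gamma\to0$. There are boundedly many choices of $U$. So the probability in question is at most $C\exp\{-\nu_\gamma(a^d-C\gamma^{1/4})R^d\}$. Use $\nu R^d=d\log n$ and let $\gamma\to0$. □

PROOF OF THEOREM 1.5. Since $\sum_{i\le n}(\omega_i-\mathbb E\omega_1)=o(n/R^2)$ a.s., (6) is equivalent to $\log\Psi_n\sim-\Lambda_dn/R^2$.

*The lower bound.* Fix $a<1$ and $b\in(a^d,1)$. A ball of volume $(aR)^d$ is free of droplets with probability $n^{-da^d+o(1)}$. By Borel–Cantelli, a.s. for large $n$ such a ball lies within distance $n^b$ of the origin.

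Send the walk to the maximum of the principal eigenfunction of $P$ in this ball. This costs at most $Cn^b$ in the logarithm. Then keep it inside the ball. Discretizing the continuum eigenfunction shows that this costs at most $(\Lambda_d+o(1))n/(aR)^2$. Letting $a\uparrow1$ gives

$$\log\Psi_n\ge-(\Lambda_d+o(1))\,n/R^2.\tag{24}$$

*The sets $U_n$.* We define all objects depending on the medium for $n$ a power of $2$. For other $n$ we use those of the next power of $2$, which changes $R$ by a factor $1+o(1)$. Polynomially small probabilities for $\eta$ are then summable.

Choose $a<1$ with $d(1-a^d)<\delta/2$, and let $K$ be large. Take functions $\varphi_j$, supported in cubes $B_j$ of side at most $KR$ with bounded overlap, such that

$$\sum_j\varphi_j^2=1,\qquad\sum_j|\nabla\varphi_j|^2\le C(KR)^{-2}.$$

We consider only the cubes meeting $[-n,n]^d$. Let $U_n$ be the union of those with $e(B_j)\le\Lambda_d(aR)^{-2}$. Lemma 5.1, Markov's inequality and Borel–Cantelli give the stated size and distance of $U_n$. Applied with parameters larger than $1$, they also give $\min_je(B_j)\ge(\Lambda_d-o(1))R^{-2}$ a.s.

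*A spectral bound.* Put $c_0=\Lambda_d(a^{-2}-1)$ and $V=\varepsilon\mathbf 1_{D_\eta}-c_0R^{-2}\mathbf 1_{U_n^c}$. On functions supported in any one $B_j$, the form $\mathcal E(f)+\langle f,Vf\rangle$ is at least $(\Lambda_d-o(1))R^{-2}\|f\|_2^2$. Indeed, either $B_j\subset U_n$, or $e(B_j)-c_0R^{-2}\ge\Lambda_dR^{-2}$.

Expanding squares along each edge gives $\sum_j\mathcal E(\varphi_jf)\le\mathcal E(f)+C(KR)^{-2}\|f\|_2^2$. Hence, for $f$ supported in $[-n,n]^d$,

$$\mathcal E(f)+\langle f,Vf\rangle\ge e_*\|f\|_2^2,\qquad e_*=(\Lambda_d-CK^{-2}-o(1))R^{-2}.$$

Let $\mathcal T=e^{-V/2}Pe^{-V/2}$, restricted to this box. With $\tilde f=e^{-V/2}f$, the inequality $e^V\ge1+V$ gives

$$\|f\|_2^2-\langle f,\mathcal Tf\rangle\ge\mathcal E(\tilde f)+\langle\tilde f,V\tilde f\rangle\ge e_*e^{-\varepsilon}\|f\|_2^2.$$

As $\mathcal T$ is symmetric with nonnegative entries, $\|\mathcal T\|\le1-e_*e^{-\varepsilon}$. Let $O_n$ be the number of times $1\le i\le n$ with $S_i\notin U_n$. We obtain

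$$E_0\big[e^{-\varepsilon N_n+c_0R^{-2}O_n}\big]\le Cn^{d/2}\|\mathcal T\|^n\le\exp\{-(\Lambda_d-CK^{-2}-o(1))\,n/R^2\}.\tag{25}$$

*The change of measure.* Let $\Pi_n=\prod_{i\le n}(1-\varepsilon\xi_i/\sigma^2)$. By Hoeffding's inequality and Borel–Cantelli, a.s. $\log\Pi_n\ge-C\varepsilon^2n=-o(n/R^2)$ for large $n$. For a fixed path and medium,

$$\mathbb E\Big[\Pi_n\prod_{i\le n}Y_i^{\chi_i}\Bigm|\eta\Big]=(1-\varepsilon)^{N_n}\le e^{-\varepsilon N_n}.$$

Since $u\le0$, the conditional mean of $\Pi_n\Psi_nE_{Q_n}[e^{c_0R^{-2}O_n}]$ is bounded by (25). Markov's inequality and Borel–Cantelli show that, a.s.,

$$\Psi_n\,E_{Q_n}\big[e^{c_0R^{-2}O_n}\big]\le\exp\{-(\Lambda_d-CK^{-2}-o(1))\,n/R^2\}.\tag{26}$$

Dropping the second factor and letting $K\to\infty$ gives the upper bound in (6). Dividing (26) by the lower bound (24) gives

$$Q_n[O_n>\delta n]\le\exp\{-(c_0\delta-CK^{-2}-o(1))\,n/R^2\}.$$

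For $K$ large enough this tends to $0$, which proves (7). □

## REFERENCES

[1] ALEXANDER, K. S. and ZYGOURAS, N. (2010). Equality of critical points for polymer depinning transitions with loop exponent one. *Ann. Appl. Probab.* **20** 356–366.

[2] ANTAL, P. (1995). Enlargement of obstacles for the simple random walk. *Ann. Probab.* **23** 1061–1101.

[3] BERGER, Q. and LACOIN, H. (2018). Pinning on a defect line: Characterization of marginal disorder relevance and sharp asymptotics for the critical point shift. *J. Inst. Math. Jussieu* **17** 305–346.

[4] BOLTHAUSEN, E. and DEN HOLLANDER, F. (1997). Localization transition for a polymer near an interface. *Ann. Probab.* **25** 1334–1366.

[5] BOLTHAUSEN, E., DEN HOLLANDER, F. and OPOKU, A. A. (2015). A copolymer near a selective interface: Variational characterization of the free energy. *Ann. Probab.* **43** 875–933.

[6] CARAVENNA, F., TONINELLI, F. L. and TORRI, N. (2017). Universality for the pinning model in the weak coupling regime. *Ann. Probab.* **45** 2154–2209.

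[7] DEN HOLLANDER, F. and PÉTRÉLIS, N. (2009). On the localized phase of a copolymer in an emulsion: Supercritical percolation regime. *Comm. Math. Phys.* **285** 825–871.

[8] DEN HOLLANDER, F. and WHITTINGTON, S. G. (2006). Localization transition for a copolymer in an emulsion. *Theory Probab. Appl.* **51**.

[9] DEN HOLLANDER, F. and WÜTHRICH, M. V. (2004). Diffusion of a heteropolymer in a multi-interface medium. *J. Stat. Phys.* **114** 849–889.

[10] DING, J. and XU, C. (2019). Poly-logarithmic localization for random walks among random obstacles. *Ann. Probab.* **47** 2011–2048.

[11] GIACOMIN, G. and LACOIN, H. (2018). Disorder and wetting transition: The pinned harmonic crystal in dimension three or larger. *Ann. Appl. Probab.* **28** 577–606.

[12] GIACOMIN, G., LACOIN, H. and TONINELLI, F. L. (2011). Disorder relevance at marginality and critical point shift. *Ann. Inst. H. Poincaré Probab. Statist.* **47** 148–175.

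[13] GIACOMIN, G. and TONINELLI, F. L. (2005). Estimates on path delocalization for copolymers at selective interfaces. *Probab. Theory Related Fields* **133** 464–482.

[14] GIACOMIN, G. and TONINELLI, F. L. (2006). Smoothing effect of quenched disorder on polymer depinning transitions. *Comm. Math. Phys.* **266** 1–16.

[15] HAMMERSLEY, J. M. (1962). Generalization of the fundamental theorem on subadditive functions. *Proc. Cambridge Philos. Soc.* **58** 235–238.

[16] JUNK, S. and LACOIN, H. (2025). The tail distribution of the partition function for directed polymers in the weak disorder phase. *Comm. Math. Phys.* **406**.

[17] MERKL, F. and WÜTHRICH, M. V. (2002). Infinite volume asymptotics of the ground state energy in a scaled Poissonian potential. *Ann. Inst. H. Poincaré Probab. Statist.* **38** 253–284.

[18] VON BAHR, B. and ESSEEN, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.

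[19] SZNITMAN, A.-S. (1998). *Brownian Motion, Obstacles and Random Media.* Springer, Berlin.

[20] TALAGRAND, M. (1996). A new look at independence. *Ann. Probab.* **24** 1–34.

[21] WÜTHRICH, M. V. (2006). A heteropolymer in a medium with random droplets. *Ann. Appl. Probab.* **16** 1653–1670.
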